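\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\MD{\mathcal{M}(\mathcal{D})}

\begin{document}

\title[Weighted composition operators: short proofs]{Weighted composition operators on the Dirichlet space: short proofs on boundedness and spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 47B38.}
\keywords{Dirichlet space, weighted composition operator, model space}

\begin{abstract}
Chalendar, Gallardo-Guti\'errez and Partington proved that, for an inner function $\varphi$, the weights $u$ making $f\mapsto u\,(f\circ\varphi)$ bounded on the Dirichlet space are exactly the multipliers of that space if and only if $\varphi$ is a finite Blaschke product. We give a short proof, based on the inclusion $B^k\HH^2\subseteq z^k\HH^2$ for inner functions $B$ vanishing at the origin. Their Decomposition Theorem is a by-product. We also give a direct proof of their description of the spectrum for a parabolic automorphism.
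\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Write $\DD$ for the unit disc, $\TT$ for its boundary, and $dA=dx\,dy/\pi$. An analytic function $f(z)=\sum_{k\ge0}a_kz^k$ on $\DD$ belongs to the Dirichlet space $\D$, the Hardy space $\HH^2$ or the Bergman space $\A^2$ according as
\[
\|f\|_\D^2=\sum_{k=0}^\infty (k+1)|a_k|^2,\qquad
\|f\|_{\HH^2}^2=\sum_{k=0}^\infty |a_k|^2,\qquad
\|f\|_{\A^2}^2=\sum_{k=0}^\infty \frac{|a_k|^2}{k+1}
\]
is finite. The first quantity is comparable to $|f(0)|^2+\int_\DD|f'|^2\,dA$. A function $u$ with $u\D\subseteq\D$ is called a \emph{multiplier}, and $\MD$ denotes the algebra of all multipliers. For $u\in\MD$, both the function $u$ and the operator $T_u:f\mapsto uf$ are bounded. Background may be found in \cite{EKMR}.

Given an analytic self-map $\varphi$ of $\DD$ and $u\in\D$, put $C_\varphi f=f\circ\varphi$ and $W_{u,\varphi}f=u\,(f\circ\varphi)$, and let
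\[
\M(\varphi)=\{u\in\D:\ W_{u,\varphi}\text{ is bounded on }\D\}.
\]
Inner functions are always taken to be non-constant, so that they are self-maps of $\DD$. The \emph{model space} of an inner function $B$ is $K_B=\HH^2\ominus B\HH^2$.

We need two standard facts about a finite Blaschke product $B$ of degree $n$. First, $C_B$ is bounded on $\D$, because $\int_\DD|(f\circ B)'|^2\,dA=n\int_\DD|f'|^2\,dA$ by a change of variables. Second, $K_B$ has dimension $n$ and consists of rational functions with no poles in $\overline\DD$. These functions and their derivatives are bounded on $\DD$, so $K_B\subseteq\MD$.

Our main concern is the theorem of Chalendar, Gallardo-Guti\'errez and Partington \cite[Thm.~2.2]{CGP} that an inner function $\varphi$ satisfies $\M(\varphi)=\MD$ precisely when it is a finite Blaschke product. They derive it from a \emph{Decomposition Theorem}, which describes $\D$ and $\A^2$ by means of expansions $\sum g_kB^k$ with $g_k\in K_B$. The difficulty is to control the coefficients $g_k$ of a given $f\in\D$. This is done in \cite{CGP} by estimating finite sums in the Bergman space, dualizing, and then passing from finite sums to all of $\D$. The later extensions in \cite{GPS,GP} keep to the same scheme.

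In Section 2 we replace these three steps by one observation: if $B(0)=0$, then $B^k\HH^2\subseteq z^k\HH^2$, so each tail of the expansion in powers of $B$ is no larger in $\HH^2$ than the corresponding tail of the Taylor series. Adding up the tails gives the required estimate, with the best constant and for every inner $B$ vanishing at $0$. The resulting proof of the theorem uses no Bergman space, no duality and no convergence of series in $\D$. The full Decomposition Theorem is not needed, but we recover it afterwards.

Comparison of partial sums is an old device. When the $g_k$ are constants, inequality \eqref{eq:tails} below is a case of Rogosinski's inequality for subordinate functions \cite{Ro}, and a related monotonicity underlies the work of Coifman and Steinerberger on Blaschke unwinding \cite{CS}. We have not found it applied to the present problem.

Section 3 treats the principal spectral result of \cite{CGP}, which concerns parabolic automorphisms. To show that the spectrum fills a circle, the proof in \cite{CGP} passes to the Hardy space through a norm inequality for causal operators \cite{CP}. It then invokes an estimate of Hyv\"arinen, Lindstr\"om, Nieminen and Saukko \cite{HLNS}, which rests on interpolating sequences for $\HH^\infty$. Such sequences are also used for the Bloch space analogue in \cite{ELM}. We avoid both tools by writing down approximate eigenvectors. The results of \cite{CGP} on the equality $\M(\varphi)=\D$ and on elliptic and hyperbolic symbols are not revisited here.

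Throughout, $x\lesssim y$ means that $x\le Cy$ for a constant $C$ depending only on the symbols and weights under consideration.

\section{Boundedness of weighted composition operators}

Let $B$ be inner with $B(0)=0$. Then
\[
B^kK_B\oplus B^{k+1}\HH^2=B^k\HH^2\subseteq z^k\HH^2\qquad(k\ge0).
\]
In particular $\bigcap_kB^k\HH^2=\{0\}$, and we have the Wold decomposition: each $f\in\HH^2$ is, in a unique way, the sum of an orthogonal series
\begin{equation}\label{eq:wold}
f=\sum_{k=0}^\infty g_kB^k,\qquad g_k\in K_B.
\end{equation}
In this section a norm without a subscript is that of $\HH^2$.

\begin{lem}\label{lem:tails}
Let $B$ be inner with $B(0)=0$, and let $f\in\D$. Then the coefficients in \eqref{eq:wold} satisfy
\[
\sum_{k=0}^\infty(k+1)\|g_k\|^2\le\|f\|_\D^2.
\]
\end{lem}

\begin{proof}
Write $f=\sum a_kz^k$. Since $B^m\HH^2\subseteq z^m\HH^2$, the orthogonal projection of $f$ onto the first space is no longer than its projection onto the second. That is,
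\begin{equation}\label{eq:tails}
\sum_{k\ge m}\|g_k\|^2\le\sum_{k\ge m}|a_k|^2.
\end{equation}
Now sum over $m\ge0$.
\end{proof}

No further estimate is needed for the main theorem. The last step of its proof, in which the expansion is regrouped along a basis of $K_B$, is taken from \cite{CGP}.

\begin{thm}[{\cite[Thm.~2.2]{CGP}}]\label{thm:main}
An inner function $\varphi$ satisfies $\M(\varphi)=\MD$ if and only if it is a finite Blaschke product.
\end{thm}

\begin{proof}
Let $\varphi=B$ be a finite Blaschke product. As $C_B$ is bounded, $\MD\subseteq\M(B)$. For the other inclusion we may assume that $B(0)=0$: if $\alpha$ is an automorphism of $\DD$, then $W_{u,\alpha\circ B}=W_{u,B}C_\alpha$ with $C_\alpha$ invertible, so $\M(\alpha\circ B)=\M(B)$.

Take $u\in\M(B)$ and $f\in\D$. Let $e_1,\dots,e_n$ be an orthonormal basis of $K_B$, and with $g_k$ as in \eqref{eq:wold} set
\begin{equation}\label{eq:F}
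F_\ell(z)=\sum_{k=0}^\infty\langle g_k,e_\ell\rangle z^k,\qquad\text{so that}\qquad
\sum_{\ell=1}^n\|F_\ell\|_\D^2=\sum_{k=0}^\infty(k+1)\|g_k\|^2.
\end{equation}
By Lemma \ref{lem:tails}, each $F_\ell$ lies in $\D$. The series \eqref{eq:wold} converges pointwise, so $f=\sum_\ell e_\ell\,(F_\ell\circ B)$. Since the $e_\ell$ are multipliers,
\[
uf=\sum_{\ell=1}^ne_\ell\,W_{u,B}F_\ell\in\D.
\]
Thus $u\in\MD$.

Conversely, if $\M(\varphi)=\MD$, then $1\in\M(\varphi)$, and so $\varphi=W_{1,\varphi}z\in\D$. It is classical that an inner function in $\D$ is a finite Blaschke product.
\end{proof}

The classical fact just quoted, which is also used in \cite{CGP}, can itself be checked by adding tails. Let $\varphi=\sum b_kz^k$ be inner and let $P$ be the orthogonal projection onto $K_\varphi$. Since $(z^j\varphi)_{j\ge0}$ is an orthonormal basis of $\varphi\HH^2$, we have $\|Pz^m\|^2=1-\sum_{k\le m}|b_k|^2=\sum_{k>m}|b_k|^2$. Summing over $m$ gives $\dim K_\varphi=\sum k|b_k|^2$. If this is finite, then $\varphi\HH^2$ contains a non-zero polynomial. Hence $\varphi$ divides the inner factor of that polynomial, which is a finite Blaschke product.

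Since the Decomposition Theorem has other uses (see \cite{GPS,GP}), we show how it follows from the lemma.

\begin{thm}[Decomposition Theorem, {\cite[Thm.~2.1]{CGP}}]\label{thm:decomp}
Let $B$ be a finite Blaschke product vanishing at $0$, and let $(X,\gamma)$ be one of $(\HH^2,0)$, $(\D,1)$, $(\A^2,-1)$. Then $X$ consists exactly of the sums of the series $\sum_{k\ge0}g_kB^k$ with $g_k\in K_B$ and $\sum_{k\ge0}(k+1)^\gamma\|g_k\|^2<\infty$, and these series converge in the norm of $X$.
\end{thm}

\begin{proof}
For $\HH^2$ this is the Wold decomposition. For $\D$, write a finite sum $\sum g_kB^k$ as $\sum_\ell T_{e_\ell}C_BF_\ell$, as in \cite{CGP}. Then \eqref{eq:F} gives
\[
\Big\|\sum g_kB^k\Big\|_\D^2\lesssim\sum(k+1)\|g_k\|^2.
\]
So every series of the stated kind converges in $\D$, necessarily to its sum in $\HH^2$. Lemma \ref{lem:tails} shows that every $f\in\D$ arises in this way, and gives the reverse inequality.

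We have shown that the functions $(k+1)^{-1/2}e_\ell B^k$ form a Riesz basis of $\D$. The biorthogonal system is therefore a Riesz basis of the dual space. Under the pairing that extends the $\HH^2$ inner product, the dual space is $\A^2$, and the biorthogonal system is $(k+1)^{1/2}e_\ell B^k$, because the $e_\ell B^k$ are orthonormal in $\HH^2$. This is the assertion for $\A^2$.
\end{proof}

\section{Spectral properties: the parabolic case}

If $\varphi$ is an automorphism of $\DD$, then $W_{h,\varphi}$ is bounded exactly when $h\in\MD$. We say that $h$ is continuous at $a\in\TT$ if $h(z)$ has a limit, written $h(a)$, as $z\to a$ in $\DD$.

\begin{thm}[{\cite[Thm.~3.2]{CGP}}]\label{thm:parabolic}
Let $\varphi$ be a parabolic automorphism of $\DD$ fixing $a\in\TT$, and let $h\in\MD$ be continuous at $a$. If $W_{h,\varphi}$ is invertible on $\D$, then
\[
\sigma(W_{h,\varphi})=\{\lambda\in\CC:\ |\lambda|=|h(a)|\}.
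\]
\end{thm}

The first step below is the spectral radius argument of \cite{CGP,HLNS}, shortened by a change of variables as in \cite{ELM}. The real saving is in the second step. The test functions used there are suggested by the known fact that the Fourier transform turns the unweighted operator $C_\varphi$, taken modulo constants, into a multiplication operator (see \cite{GM}).

\begin{proof}
Map the upper half-plane $\Pi$ conformally onto $\DD$, sending $i$ to $0$ and $\infty$ to $a$. Then $\D$ becomes the space of analytic functions on $\Pi$ for which the equivalent norm
\[
\|f\|=|f(i)|+\|f'\|_2
\]
is finite, where $\|\cdot\|_2$ is the norm of $L^2(\Pi,dA)$. The map $\varphi$ becomes $z\mapsto z+b$ with $b\in\RR\setminus\{0\}$. Writing $f_j(z)=f(z+jb)$ for $j\in\ZZ$, our operator is $Wf=hf_1$.

The mean value property on the disc of radius $1$ about $x+i$ gives $|f'(x+i)|\le\|f'\|_2$ for $x\in\RR$. Hence
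\begin{equation}\label{eq:translate}
\|f_j\|\le(1+|jb|)\,\|f\|\qquad(j\in\ZZ).
\end{equation}
Translations are thus invertible operators, and so $T_h$ is invertible along with $W$. Therefore $h$ and $1/h$ are both multipliers, and both are bounded. In particular $h(a)\ne0$, and after dividing by this number we may assume that $h(z)\to1$ as $z\to\infty$. We must prove that $\sigma(W)=\TT$. Given $\delta>0$, choose $R$ so that
\begin{equation}\label{eq:R}
|h(z)-1|\le\delta\qquad(z\in\Pi,\ |z|>R).
\end{equation}

\emph{Step 1: $\sigma(W)\subseteq\TT$.} For $n\ge1$ we have $W^nf=h_{(n)}f_n$, where $h_{(n)}=h_0h_1\cdots h_{n-1}$. For each $z$, at most $1+2R/|b|$ of the points $z+jb$ have modulus at most $R$. So $\|h_{(n)}\|_\infty\le C_\delta(1+\delta)^n$, with $C_\delta$ independent of $n$. Next,
\[
(W^nf)'=h_{(n)}\Big(f_n'+\sum_{j=0}^{n-1}\frac{h_j'f_n}{h_j}\Big).
\]
From $h'f=(hf)'-hf'$ we get $\|h'f\|_2\lesssim\|f\|$, and hence, by \eqref{eq:translate},
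\[
\|h_j'f_n\|_2=\|h'f_{n-j}\|_2\lesssim n\|f\|\qquad(0\le j<n).
\]
Also $|f_n(i)|+\|f_n'\|_2\lesssim n\|f\|$. It follows that $\|W^n\|\lesssim C_\delta\,n^2(1+\delta)^n$. As $\delta$ is arbitrary, the spectral radius of $W$ is at most $1$. The inverse $W^{-1}f=f_{-1}/h_{-1}$ is an operator of the same kind, with $-b$ in place of $b$, so its spectral radius is also at most $1$.

\emph{Step 2: $\TT\subseteq\sigma(W)$.} Given $\lambda\in\TT$, choose $t\ge1$ with $e^{itb}=\lambda$. For $0<\varepsilon<1$ let
\[
f(z)=\frac1\varepsilon\int_t^{t+\varepsilon}e^{isz}\,ds,
\]
so that $|f|\le1$ and $|f'|\le t+1$ on $\Pi$. Below, $O(1)$ denotes a quantity bounded independently of $\varepsilon$.

If $F(z)=\int_t^{t+\varepsilon}p(s)e^{isz}\,ds$ with $p$ continuous, then Plancherel's theorem on horizontal lines gives
\[
\|F'\|_2^2=2\int_0^\infty\!\!\int_t^{t+\varepsilon}s^2|p(s)|^2e^{-2sy}\,ds\,dy=\int_t^{t+\varepsilon}s\,|p(s)|^2\,ds.
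\]
For $F=f$ we have $p=1/\varepsilon$, while for $F=f_1-\lambda f$ we have $|p(s)|=|e^{isb}-e^{itb}|/\varepsilon\le|b|$. Therefore
\[
\varepsilon^{-1/2}\le\|f\|<\infty\qquad\text{and}\qquad\|f_1-\lambda f\|=O(1).
\]
It remains to estimate $Wf-f_1=(h-1)f_1$. Its value at $i$ is $O(1)$, and its derivative is $h'f_1+(h-1)f_1'$. Here $\|h'f_1\|_2\le\|h'\|_2$. Splitting $\Pi$ along $|z|=R$ and using \eqref{eq:R}, we also get
\[
\|(h-1)f_1'\|_2\le\delta\|f'\|_2+(t+1)R\,\|h-1\|_\infty.
\]
Altogether $\|(W-\lambda I)f\|\le\delta\|f\|+O(1)$, which is at most $2\delta\|f\|$ when $\varepsilon$ is small. As $\delta$ is arbitrary, $W-\lambda I$ is not bounded below, and so $\lambda\in\sigma(W)$.
\end{proof}

\subsection*{A final remark}
Lemma \ref{lem:tails} uses nothing about the weights $k+1$ except that they increase. Let $0<w_0\le w_1\le\cdots$ and put $w_{-1}=0$. Multiplying \eqref{eq:tails} by $w_m-w_{m-1}$ and summing gives
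\[
\sum_{k=0}^\infty w_k\|g_k\|_{\HH^2}^2\le\sum_{k=0}^\infty w_k|a_k|^2.
\]
Suppose that $B$ is a finite Blaschke product with $B(0)=0$, and that the functions in $K_B$ are multipliers of the space whose squared norm is the right-hand side. The proof of Theorem \ref{thm:main} then shows that $u$ is a multiplier of this space whenever $W_{u,B}$ is bounded on it.

\end{document}
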